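\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{On the fundamental solution of the stochastic Langevin equation:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pascucci and Pesce on the stochastic Langevin equation: a
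fundamental solution exists, it has two-sided Gaussian bounds, and its first two velocity
derivatives have Gaussian upper bounds. An elementary inequality along the transport flow makes the
whole parametrix series converge, and an explicit subsolution gives the lower bound. The proof uses
no stochastic control, no chaining of local lower bounds and no smoothing of the coefficients. It
also removes a moment condition from the hypotheses.
\end{abstract}

\section{Introduction}

We study the kinetic SPDE
\begin{equation}\label{spde}
 d_{\mathbf Y}u_t(z)=\tfrac12a_t(z)\p_{vv}u_t(z)\,dt+\sigma_t(z)\p_vu_t(z)\,dW_t,
 \qquad \mathbf Y=\p_t+v\p_x .
\end{equation}
The point $z=(x,v)\in\R^2$ collects position and velocity, $t$ ranges over $[0,T]$, and $W$ is a
real Brownian motion for a complete, right-continuous filtration $(\mathcal F_t)$. Equations of
this kind govern the conditional law of a partly observed particle (see \cite{PP2}). Diffusion acts
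on $v$ and reaches $x$ only through the transport term, so \eqref{spde} is of weak H\"ormander type.

Pascucci and Pesce \cite{PP} proved that \eqref{spde} has a fundamental solution with Gaussian
bounds, for predictable coefficients with $a$ only H\"older continuous in space. Our purpose is to
prove their theorem by simpler means. We keep their first step, the It\^o--Wentzell transform, which
leads to a Kolmogorov PDE with an unbounded nonlinear drift. We also keep the parametrix of Delarue
and Menozzi \cite{DM}. The rest of the argument changes in three ways:
\begin{itemize}
\item[i)] the parametrix series is summed at once, for the given rough coefficients. This replaces
the passage through smooth coefficients and H\"ormander's theorem, the truncation of the series, the
stochastic control estimate of the remainder, and the second summation needed for the derivatives;
\item[ii)] the lower bound follows from comparison with one explicit function. This replaces the
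controllability estimates, the Chapman--Kolmogorov identity and the chaining argument;
\item[iii)] one stochastic flow, started at time zero, serves all initial times. Thus there is only
one PDE to solve, and no estimate of the time increments of the flow is needed.
\end{itemize}
Apart from textbook analysis and It\^o calculus, we quote only the existence theorem for stochastic
flows and the It\^o--Wentzell formula for smooth fields, both from \cite{Kunita}.

Sections \ref{s11} and \ref{s12} relate i) and ii) to earlier work. The theorem is stated in Section
\ref{s2}. Section \ref{s3} contains the bounds on the flow and Section \ref{s4} the change of
variables. The deterministic equation is solved in Section \ref{s5}, and Section \ref{s6} puts the
pieces together.

\subsection{Iterated Gaussian kernels and the transport term}\label{s11}

For a linear drift, the Gaussians that dominate the parametrix reproduce themselves under
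convolution, and Levi's method \cite{Friedman} applies (see \cite{DFP,LPP}). For a nonlinear drift
they are centred on a nonlinear flow. The natural estimate for the convolution of two of them then
multiplies the variance by a fixed factor, and iterating it gives bounds that cannot be summed.

Delarue and Menozzi \cite{DM} therefore stop after finitely many terms and treat the remainder as a
stochastic control problem. The same route is taken in \cite{PP,CMPZ,RZ}, and the recent paper
\cite{MP} takes the estimates of \cite{CMPZ} as its starting point. In the non-degenerate case,
Bitter and Konakov \cite{BK} sum the full series by an argument that they attribute to Menozzi. They
dominate each Gaussian by the density of an auxiliary diffusion, whose lower bound again comes from
\cite{DM}.

We estimate an $n$-fold convolution in one step. The deviations from the flow along any chain of
points satisfy a quadratic inequality whose constant does not depend on the length of the chain
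(Lemma \ref{chain}), so the variance is enlarged only once. This inequality is an elementary
substitute for the subadditivity of an optimal control cost. For a particular degenerate diffusion,
Pagliarani and Polidoro \cite{PaPo}, following Yosida, build a parametrix from such a cost. We also
use a device familiar from parametrix constructions for jump processes (cf.\ \cite{KKS}): the factor
with the longest time step is bounded by its supremum, and the others are integrated. The
cancellation that handles the second derivative is the classical one of \cite{Friedman,DFP}.

\subsection{Barriers vs chains for the lower bound}\label{s12}

The parametrix gives a lower bound only near the centre of the Gaussian. In \cite{PP} that bound is
carried to distant points through a chain of sets placed along a controlled path. We use instead a
subsolution of the form
\[
 t^{-N}\exp\bigg(-K\Big(\frac{x^2}{t^3}+\frac{(v-bx/t)^2}{t}\Big)\bigg),
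\]
with $b,K,N$ large. After a shift in time and the subtraction of a constant, it fits below the local
bound. The shift is then chosen according to the target point. Spreading positivity with a barrier
is a standard part of the Krylov--Safonov theory \cite{KS}. For Kolmogorov operators, Abedin and
Tralli \cite{AT} build barriers from Gaussian kernels with modified exponents. The mixed term in our
exponent plays the role that it has in hypocoercive estimates \cite{Herau}.

\section{Assumptions and main result}\label{s2}

We write $\jp z=(1+|z|^2)^{1/2}$ and $\mathbf e_2=(0,1)$, and $\nabla$ is the gradient in $z$. Fix
$\alpha\in(0,1)$. A Borel function on $[0,T]\times\R^2$ is in $bC^{k+\alpha}$ if it and its spatial
derivatives up to order $k$ are bounded and $\alpha$-H\"older in $z$, uniformly in $t$. A random
field is in $\mathbf{bC}^{k+\alpha}$ if it is predictable for each $z$ and lies in $bC^{k+\alpha}$
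for each $\omega$. Its norm may depend on $\omega$.

\begin{definition}\label{def1}
A solution of \eqref{spde} on $[t_0,T]$ is an adapted field $u$, with $u,\p_vu,\p_{vv}u$ continuous
in $(t,z)$, such that for each $z=(x,v)$, almost surely,
\begin{equation}\label{strong}
 u_t(\pi_t)=u_{t_0}(z)+\frac12\int_{t_0}^t(a_r\p_{vv}u_r)(\pi_r)\,dr
 +\int_{t_0}^t(\sigma_r\p_vu_r)(\pi_r)\,dW_r,\qquad t\in[t_0,T],
\end{equation}
where $\pi_t=(x+(t-t_0)v,v)$. A field $\bG(t,z;\tau,\zeta)$, $0\le\tau<t\le T$, $z,\zeta\in\R^2$, is
a fundamental solution if:
\begin{itemize}
\item[i)] $\bG(\cdot,\cdot;\tau,\zeta)$ is a solution on $[t_0,T]$ whenever $t_0>\tau$;
\item[ii)] almost surely, for all $\tau$, $z_0$ and all bounded continuous $\varphi$,
\begin{equation}\label{delta}
 \int_{\R^2}\bG(t,z;\tau,\zeta)\varphi(\zeta)\,d\zeta\longrightarrow\varphi(z_0)
 \qquad\text{as }t\downarrow\tau,\ z\to z_0 .
\end{equation}
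\end{itemize}
\end{definition}

All terms of \eqref{strong} other than the stochastic integral are continuous in $(t_0,t,z)$. For a
suitable version of that integral, the identity in i) therefore holds for all $(t_0,t,z)$ outside
one null set.

\begin{assumption}[\bf Regularity]\label{A1}
$a\in\mathbf{bC}^{\alpha}$ and $\sigma\in\mathbf{bC}^{3+\alpha}$.
\end{assumption}

\begin{assumption}[\bf Coercivity]\label{A2}
Almost surely, $\inf_{t,z}\big(a_t(z)-\sigma_t^2(z)\big)>0$.
\end{assumption}

\begin{assumption}[\bf Flattening]\label{A3}
For some $\e>0$, the process
\[
 M_t=\sup_{z}\Big(\jp z^{2\e}|\nabla\sigma_t(z)|
 +\jp z^{1+2\e}\big(|\nabla^2\sigma_t(z)|+|\nabla^3\sigma_t(z)|\big)\Big)
\]
is almost surely bounded on $[0,T]$.
\end{assumption}

The estimates are expressed through the maps $g_{t,\tau}(z)=(x,\gamma_{t,\tau}(z))$, where
\begin{equation}\label{sde}
 \gamma_{t,\tau}(z)=v-\int_\tau^t\sigma_r\big(x,\gamma_{r,\tau}(z)\big)\,dW_r .
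\end{equation}
We use the following facts from \cite[Section 4.6, Theorems 4.6.4--5]{Kunita}. If
$\sigma\in\mathbf{bC}^{3+\alpha}$, then \eqref{sde} has a unique solution. It has a version such that,
almost surely, every $g_{t,\tau}$ is a $C^3$-diffeomorphism of $\R^2$, we have
$g_{t,\tau}\circ g_{\tau,s}=g_{t,s}$ for $s\le\tau\le t$, and the spatial derivatives of order at most
three are continuous in $(t,z)$. These derivatives solve the equations obtained by differentiating
\eqref{sde}.

Let $t\mapsto\vartheta^{\tau,\zeta}_t$ be the integral curve of the vector field
\begin{equation}\label{Yfield}
 Y_{t,\tau}=\Big(\gamma_{t,\tau},-\frac{\gamma_{t,\tau}\,\p_x\gamma_{t,\tau}}{\p_v\gamma_{t,\tau}}\Big)
 =(\nabla g_{t,\tau})^{-1}\binom{\gamma_{t,\tau}}{0}
\end{equation}
with $\vartheta^{\tau,\zeta}_\tau=\zeta$. Section \ref{s6} shows that it is well defined. Finally, set
\[
 \cN(\Sigma,y)=\frac{e^{-\frac12\langle\Sigma^{-1}y,y\rangle}}{2\pi\sqrt{\det\Sigma}},\qquad
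 Q_h=\begin{pmatrix}h^3/3&h^2/2\\ h^2/2&h\end{pmatrix}.
\]

\begin{theorem}\label{main}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, equation \eqref{spde} has a fundamental solution
$\bG$. There are positive finite random variables $\mu_1,\mu_2$ such that, almost surely, for all
$0\le\tau<t\le T$ and $z,\zeta\in\R^2$,
\begin{align}
 \mu_2^{-1}\cN(\mu_1^{-1}Q_{t-\tau},y)\le\bG(t,z;\tau,\zeta)&\le\mu_2\,\cN(\mu_1Q_{t-\tau},y),
 \label{m1}\\
 |\p_v^j\bG(t,z;\tau,\zeta)|&\le\frac{\mu_2}{(t-\tau)^{j/2}}\,\cN(\mu_1Q_{t-\tau},y),\qquad j=1,2,
 \label{m2}
\end{align}
where $y=g_{t,\tau}^{-1}(z)-\vartheta_t^{\tau,\zeta}$.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{PP}, where it is also assumed that $\sup_tM_t$ has a finite moment
of some order greater than $\max\{2,1/\e\}$. We have corrected two misprints of the 2019 preprint, in
agreement with the restatement in \cite{PP2}. First, the line in \eqref{strong} starts at time $t_0$.
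Second, the two announced constants $\mu_1,\mu_2$ are kept distinct in the bounds. This is necessary,
because in the plane $\mu\cN(\mu Q,0)$ does not depend on $\mu$.
\end{remark}

\section{Pointwise estimates for the stochastic flow}\label{s3}

From now on $g_t=g_{t,0}$, $\gamma_t=\gamma_{t,0}$ and $Y_t=Y_{t,0}$. As in \cite{PP}, we obtain
bounds that are uniform in space from moment estimates and a Sobolev embedding.

\begin{lemma}\label{flow}
Almost surely, $\nabla^2\gamma\in bC^\alpha$ and, for a finite random constant $C$ and all $(t,z)$,
\[
 |\gamma_t(z)|\le C\jp z,\qquad|\nabla\gamma_t(z)|\le C,\qquad\p_v\gamma_t(z)\ge C^{-1},\qquad
 |\nabla^2\gamma_t(z)|\le C\jp z^{-1}.
\]
\end{lemma}

\begin{proof}
The process $M'_t=M_t+\sup_z|\sigma_t(z)|$ is predictable and has bounded paths. By uniqueness, the
flows of $\sigma_t$ and of $\sigma_t1_{\{M'_t\le n\}}$ agree up to the stopping time
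$T\wedge\inf\{t:\int_0^t1_{\{M'_r>n\}}dr>0\}$. Almost surely this time equals $T$ for large $n$. So we
may assume that $M'$ is bounded by a deterministic constant.

Put $\psi_t(z)=\gamma_t(z)-v$ and $\|f\|_p=(E\sup_t|f_t|^p)^{1/p}$ for $p\ge2$. The
Burkholder--Davis--Gundy inequality gives $\|\psi(z)\|_p\le C_p$. Since
$\jp z\le\jp{g_t(z)}(1+|\psi_t(z)|)$, it follows that
\begin{equation}\label{neg}
 \|\jp{g(z)}^{-m}\|_p\le C_{p,m}\jp z^{-m},\qquad m>0 .
\end{equation}
For $k=1,2,3$, differentiation of \eqref{sde} gives
\[
 \nabla^k\psi_t=-\int_0^t\big((\p_v\sigma_r)(g_r)\nabla^k\psi_r+F_{k,r}\big)\,dW_r .
\]
Here $F_1=(\nabla\sigma)(g)$. For $k=2,3$, each entry of $F_k$ is a sum of second or third
derivatives of $\sigma$, evaluated at $g$ and multiplied by polynomials in
$\nabla\psi,\dots,\nabla^{k-1}\psi$. Since $\p_v\sigma$ is bounded, the Burkholder--Davis--Gundy and
Gronwall inequalities give $\|\nabla^k\psi(z)\|_p^p\le C_p\int_0^TE|F_{k,r}(z)|^pdr$. Using
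\eqref{neg} and H\"older's inequality, successively for $k=1,2,3$, we obtain for every $p\ge2$
\[
 \|\nabla\psi(z)\|_p\le C_p\jp z^{-2\e},\qquad
 \|\nabla^2\psi(z)\|_p+\|\nabla^3\psi(z)\|_p\le C_p\jp z^{-1-2\e}.
\]

Let $f$ be either $\jp z^\e\nabla\psi$ or $\jp z\nabla^2\psi$. Then
$\|f(z)\|_p+\|\nabla f(z)\|_p\le C_p\jp z^{-\e}$. Choose $p$ with $\e p>2$ and $1-2/p\ge\alpha$.
Integration in $z$ gives $E\sup_t\|f_t\|^p_{W^{1,p}(\R^2)}<\infty$, so $f\in bC^\alpha$ almost surely
by Morrey's inequality.

This proves the assertions about $|\nabla\gamma|$ and $\nabla^2\gamma$. The bound on $\gamma$ follows,
because $\gamma_t(0)$ is continuous in $t$. We also see that $\p_v\gamma_t(z)\to1$ as $|z|\to\infty$,
uniformly in $t$. Now $\p_v\gamma_t=\det\nabla g_t$ is continuous in $(t,z)$, never vanishes, and
equals $1$ at $t=0$. Hence its infimum is positive.
\end{proof}

In particular, $g_t$ and $g_t^{-1}$ are Lipschitz uniformly in $t$, and both are continuous in $(t,z)$.

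\section{It\^o--Wentzell change of variables}\label{s4}

In this section we show that solutions of a PDE with random coefficients give solutions of
\eqref{spde}. Write $\hat f_t=f_t\circ g_t$ and define
\begin{equation}\label{coef}
 \nu=\frac{\hat\sigma}{\p_v\gamma},\qquad
 \tilde\nu=\frac{\nu\,\p_v\hat\sigma-\frac12\nu^2\p_{vv}\gamma}{\p_v\gamma},\qquad
 A=\frac{\hat a-\hat\sigma^2}{(\p_v\gamma)^2},\qquad
 B=-\frac{\hat a\,\p_{vv}\gamma}{2(\p_v\gamma)^3}-\tilde\nu .
\end{equation}

\begin{lemma}\label{coefs}
Almost surely, $A$, $B$ and $\kappa:=\p_vY_1=\p_v\gamma$ belong to $bC^\alpha$, the functions $A$ and
$\kappa$ have positive infima, and $\nabla Y_t(z)$ and $Y_t(0)$ are bounded and continuous.
\end{lemma}

\begin{proof}
By Lemma \ref{flow}, the algebra $bC^\alpha$ contains $\hat a$, $\hat\sigma$, $\p_v\hat\sigma$,
$(\p_v\gamma)^{\pm1}$ and $\p_{vv}\gamma$. The lower bounds come from that lemma and Assumption
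\ref{A2}. In $\nabla Y$ the only unbounded factor is $\gamma$. It always multiplies a second derivative
of $\gamma$, and $|\gamma||\nabla^2\gamma|$ is bounded.
\end{proof}

Let $\theta_{t,s}$, $s,t\in[0,T]$, be the flow of the ODE $\dot z_t=Y_t(z_t)$. The PDE is
\begin{equation}\label{pde}
 \D u=\cA u,\qquad \D=\p_t+Y_t\cdot\nabla,\qquad \cA=\tfrac12A_t\p_{vv}+B_t\p_v .
\end{equation}

\begin{definition}\label{def2}
For a locally bounded Borel function $f$, we write $\D u=f$ on a time interval $I$ if
\[
 u(t,z_t)-u(t_0,z_{t_0})=\int_{t_0}^tf(r,z_r)\,dr,\qquad t_0,t\in I,
\]
for every integral curve $(z_r)$ of $Y$. Suppose also that $u,\p_vu,\p_{vv}u$ are continuous on
$I\times\R^2$. Then $u$ is a solution, supersolution or subsolution of \eqref{pde} if $f=\cA u$,
$f\ge\cA u$ or $f\le\cA u$, respectively.
\end{definition}

We use the It\^o--Wentzell formula \cite[Theorem 3.3.1]{Kunita} in the following form. Let $F$ be an
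adapted field with $F,\nabla F,\nabla^2F$ continuous and $dF_t(z)=f_t(z)dt+k_t(z)dW_t$. Assume that
$f,k$ are predictable, are $C^2$ in $z$, and are locally bounded together with these derivatives. If
$d\Xi_t=b_tdt+e_tdW_t$, then
\[
 dF_t(\Xi_t)=\big(f+b\cdot\nabla F+\tfrac12\langle\nabla^2F\,e,e\rangle+e\cdot\nabla k\big)(\Xi_t)\,dt
 +(k+e\cdot\nabla F)(\Xi_t)\,dW_t .
\]

\begin{proposition}\label{transfer}
Let $u$ be an adapted field that almost surely solves \eqref{pde} on $[t_0,T]$. Then
$U_t=u(t,g_t^{-1}(\cdot))$ solves \eqref{spde} on $[t_0,T]$, and
\begin{equation}\label{chainrule}
 \widehat{\p_vU}=\frac{\p_vu}{\p_v\gamma},\qquad
 \widehat{\p_{vv}U}=\frac{\p_{vv}u}{(\p_v\gamma)^2}-\frac{\p_{vv}\gamma\,\p_vu}{(\p_v\gamma)^3}.
\end{equation}
\end{proposition}

\begin{proof}
Since $g_t$ preserves $x$, the chain rule in $v$ gives \eqref{chainrule} and the required continuity.
Fix $z=(x,v)$ and let $\pi_t$ be as in \eqref{strong}.

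\emph{Step 1.} We claim that $\Xi_t=g_t^{-1}(\pi_t)$ satisfies
\begin{equation}\label{Xi}
 d\Xi_t=Y_t(\Xi_t)\,dt+\mathbf e_2\big(\tilde\nu_t(\Xi_t)\,dt+\nu_t(\Xi_t)\,dW_t\big).
\end{equation}
The coefficients of \eqref{Xi} are predictable and locally Lipschitz, uniformly in $t$. Let $\Xi'$ be
the maximal solution started from $g_{t_0}^{-1}(z)$ at time $t_0$. Since $d\gamma_t=-\hat\sigma_tdW_t$,
\[
 d\gamma_t(\Xi'_t)=\big(Y\cdot\nabla\gamma+\tilde\nu\p_v\gamma+\tfrac12\nu^2\p_{vv}\gamma
 -\nu\p_v\hat\sigma\big)dt+(\nu\p_v\gamma-\hat\sigma)\,dW_t=0,
\]
by \eqref{coef} and $Y\cdot\nabla\gamma=0$. Thus $\gamma_t(\Xi'_t)=v$, and the first component of $\Xi'$
has derivative $v$. Hence $g_t(\Xi'_t)=\pi_t$. This excludes explosion and proves the claim.

\emph{Step 2.} As $u$ need not be differentiable in $x$, we use Friedrichs' commutator argument (cf.\
\cite{DL}). Let $\chi_n=n^2\chi(n\,\cdot)$ be a standard mollifier on $\R^2$ and $u_n=\chi_n*u$. In
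the integral $\int\chi_n(z-\eta)u(t,\eta)d\eta$, substitute $\eta=\theta_{t,t_0}(\eta')$, differentiate
in $t$ using Liouville's formula, and change back. We find that $u_n$ is absolutely continuous in $t$,
with
\[
 \p_tu_n+Y\cdot\nabla u_n=\chi_n*(\cA u)+r_n,\qquad
 r_n(t,z)=\int u(t,\eta)\,\mathrm{div}_\eta\big[(Y_t(\eta)-Y_t(z))\chi_n(z-\eta)\big]d\eta .
\]
The divergence has integral zero, has $L^1$ norm bounded in $n$, and is supported in $|\eta-z|\le1/n$.
We may therefore replace $u(t,\eta)$ by $u(t,\eta)-u(t,z)$, and so $r_n\to0$ locally uniformly.

Apply the It\^o--Wentzell formula to $u_n(t,\Xi_t)$ and let $n\to\infty$. Along each path the
integrands converge pointwise and boundedly. The Lebesgue integrals thus converge almost surely and
the stochastic integrals in probability. We get
\[
 du(t,\Xi_t)=\big(\cA u+\tilde\nu\p_vu+\tfrac12\nu^2\p_{vv}u\big)(t,\Xi_t)\,dt+(\nu\p_vu)(t,\Xi_t)\,dW_t .
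\]
By \eqref{coef} and \eqref{chainrule}, the two integrands equal $\frac12(a_t\p_{vv}U_t)(\pi_t)$ and
$(\sigma_t\p_vU_t)(\pi_t)$. Since $u(t,\Xi_t)=U_t(\pi_t)$, this is \eqref{strong}.
\end{proof}

\section{Parametrix method along the flow}\label{s5}

We now treat \eqref{pde} as a deterministic equation with Borel coefficients $A$, $B$ and
$Y=(Y_1,Y_2)$, subject only to the following condition.

\begin{assumption}\label{det}
The function $Y_t(0)$ is bounded. For some $\lambda\ge1$ and every $t\in[0,T]$, the field $Y_t$ is
$\lambda$-Lipschitz, the functions $A_t$, $B_t$ and $\kappa_t=\p_vY_{1,t}$ are $\alpha$-H\"older with
constant $\lambda$, and
\[
 \lambda^{-1}\le A_t\le\lambda,\qquad\lambda^{-1}\le\kappa_t\le\lambda,\qquad|B_t|\le\lambda .
\]
\end{assumption}

In this section all constants depend only on $\lambda,\alpha,T$, and the positive constants $c,C$ may
change from line to line. Put
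\[
 S_h=\mathrm{diag}(h^{3/2},h^{1/2}),\qquad|z|_h=|S_h^{-1}z| .
\]
A kernel written without arguments is evaluated at $(t,z;s,\zeta)$ with $0\le s<t\le T$, and we write
\[
 h=t-s,\qquad\xi=S_h^{-1}(z-\theta_{t,s}\zeta),\qquad G_c(t,z;s,\zeta)=h^{-2}e^{-c|\xi|^2}.
\]

\begin{theorem}\label{detthm}
Under Assumption \ref{det} there is a kernel $\Gamma$ such that $\Gamma(\cdot,\cdot;s,\zeta)$ solves
\eqref{pde} on $(s,T]$, the limit \eqref{delta} holds for $\Gamma$, and
\[
 \Gamma\ge c\,G_C,\qquad|\p_v^j\Gamma|\le Ch^{-j/2}G_c,\quad j=0,1,2 .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{detthm}}

\subsubsection{Convolutions of arbitrary length}

For $0<k\le h\le T$ we have
\begin{equation}\label{norms}
 c\,h^{3/2}|z|_h\le|z|\le Ch^{1/2}|z|_h,\qquad(k/h)^{3/2}|z|_k\le|z|_h\le(k/h)^{1/2}|z|_k .
\end{equation}
The first pair of inequalities shows that $Y_t$ is $(C/h)$-Lipschitz for the norm $|\cdot|_h$. By
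Gronwall's lemma there is a constant $\Lambda\ge1$ with
\begin{equation}\label{lip}
 |\theta_{t,r}z-\theta_{t,r}z'|_h\le\Lambda|z-z'|_h\qquad\text{whenever }|t-r|\le h\le T .
\end{equation}
Moreover, $\theta_{t,s}$ and its inverse are $e^{\lambda h}$-Lipschitz for the Euclidean norm. For
fixed $t,z,s$, the substitution $\zeta\mapsto\xi$ therefore gives
\begin{equation}\label{jac}
 d\zeta=h^2J\,d\xi,\qquad e^{-2\lambda h}\le J\le e^{2\lambda h}.
\end{equation}
In particular, both $\int G_c\,dz$ and $\int G_c\,d\zeta$ are at most $\pi e^{2\lambda T}/c$.

\begin{lemma}\label{chain}
Let $s=t_0<\dots<t_n=t$ and let $z_0=\zeta,z_1,\dots,z_n=z$ be points of $\R^2$. Put
$h_i=t_i-t_{i-1}$ and $d_i=|z_i-\theta_{t_i,t_{i-1}}z_{i-1}|_{h_i}$. Then
\begin{equation}\label{key}
 |z-\theta_{t,s}\zeta|_h^2\le\Lambda^2\sum_{i=1}^nd_i^2 .
\end{equation}
Consequently, for every $c>0$ and with $c'=c/(2\Lambda^2)$,
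\begin{equation}\label{conv}
 \int\prod_{i=1}^nG_c(t_i,z_i;t_{i-1},z_{i-1})\,dz_1\cdots dz_{n-1}
 \le n^2\Big(\frac{2\pi e^{2\lambda T}}{c}\Big)^{n-1}G_{c'}(t,z;s,\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Move all the points to the final time: $w_i=\theta_{t,t_i}z_i$. By \eqref{lip} and \eqref{norms},
\[
 |z-\theta_{t,s}\zeta|_h\le\sum_i|w_i-w_{i-1}|_h
 \le\Lambda\sum_i|z_i-\theta_{t_i,t_{i-1}}z_{i-1}|_h\le\Lambda\sum_i(h_i/h)^{1/2}d_i .
\]
Since $\sum_ih_i=h$, the Cauchy--Schwarz inequality gives \eqref{key}.

By \eqref{key}, the integrand in \eqref{conv} is at most
$e^{-c'|\xi|^2}\prod_iG_{c/2}(t_i,z_i;t_{i-1},z_{i-1})$. Choose $j$ with $h_j\ge h/n$ and bound the
$j$-th factor by $n^2h^{-2}$. Integrate the remaining factors in $z_{j-1},\dots,z_1$ and then in
$z_j,\dots,z_{n-1}$, in this order. Each integration involves one factor and contributes at most
$2\pi e^{2\lambda T}/c$.
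\end{proof}

The point is that $c'$ does not depend on $n$.

\subsubsection{Estimates for the parametrix}

Fix $(s,\zeta)$ and write $\theta_r=\theta_{r,s}\zeta$, $A^\circ_r=A_r(\theta_r)$ and
$\kappa^\circ_r=\kappa_r(\theta_r)$. The solution of the linear system $dX=\kappa^\circ V\,dt$,
$dV=\sqrt{A^\circ}\,dW$, started from the origin at time $s$, is a centred Gaussian process. Its
covariance at time $t$ is $S_h\Sigma S_h$, where
\[
 \Sigma=\Sigma_{t,s}(\zeta)=\frac1h\int_s^tA^\circ_r
 \begin{pmatrix}\ell_r^2&\ell_r\\ \ell_r&1\end{pmatrix}dr,\qquad
 \ell_r=\frac1h\int_r^t\kappa^\circ_{r'}\,dr' .
\]
The entries of $\Sigma$ are bounded. Since $|\ell_r-\ell_{r'}|\ge|r-r'|/(\lambda h)$,
\[
 \det\Sigma=\frac1{2h^2}\int_s^t\!\!\int_s^tA^\circ_rA^\circ_{r'}(\ell_r-\ell_{r'})^2\,dr\,dr'
 \ge\frac1{12\lambda^4}.
\]
Together with the H\"older continuity of $A$ and $\kappa$, this gives
\begin{equation}\label{Sigma}
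 cI\le\Sigma\le CI,\qquad|\Sigma_{t,s}(\zeta)-\Sigma_{t,s}(\zeta')|\le C|\zeta-\zeta'|^\alpha .
\end{equation}
On the convex set $cI\le\Sigma\le CI$, the derivatives of $\cN(\Sigma,\xi)$ in $(\Sigma,\xi)$ of order
at most three are bounded by $Ce^{-c|\xi|^2}$. The parametrix is
\[
 Z(t,z;s,\zeta)=\cN(S_h\Sigma S_h,z-\theta_t)=h^{-2}\cN(\Sigma,\xi),
\]
and it satisfies
\begin{equation}\label{Zb}
 |\p_v^jZ|\le Ch^{-j/2}G_c\quad(j=0,1,2),\qquad Z\ge ch^{-2}\quad\text{if }|\xi|\le1 .
\end{equation}

\begin{lemma}\label{Zlem}
The limit \eqref{delta} holds for $Z$, and
\begin{equation}\label{cancel}
 \Big|\int Z\,d\zeta-1\Big|+h\Big|\int\p_{vv}Z\,d\zeta\Big|\le Ch^{\alpha/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{jac}, for $j=0,2$,
\[
 h^{j/2}\int\p_v^jZ\,d\zeta=\int(\p_{\xi_2}^j\cN)\big(\Sigma_{t,s}(\zeta),\xi\big)J\,d\xi,
 \qquad\zeta=\theta_{s,t}(z-S_h\xi).
\]
Replace $J$ by $1$ and $\zeta$ by $\theta_{s,t}z$. Since $|\zeta-\theta_{s,t}z|\le Ch^{1/2}|\xi|$, the
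error is at most $Ch^{\alpha/2}$ by \eqref{jac} and \eqref{Sigma}. The new integral is $1$ for $j=0$ and
$0$ for $j=2$, which proves \eqref{cancel}. Finally,
\[
 \int Z\,|\varphi(\zeta)-\varphi(z_0)|\,d\zeta
 \le C\int e^{-c|\xi|^2}\big|\varphi(\theta_{s,t}(z-S_h\xi))-\varphi(z_0)\big|\,d\xi ,
\]
and the right side tends to zero as $t\downarrow s$, $z\to z_0$, by dominated convergence.
\end{proof}

\begin{lemma}\label{Hlem}
In the variables $(t,z)$ we have $\D Z=\cA Z-H$, where $H$ is continuous in $(z,\zeta)$. With
$\beta=\alpha/4$, the kernel $F=H$ satisfies
\begin{align}
 |F|&\le Ch^{\alpha/2-1}G_c,\label{F1}\\
 |F(t,z;s,\zeta)-F(t,z';s,\zeta)|&\le Ch^{\alpha/2-1}|z-z'|_h^\beta
 \big(G_c(t,z;s,\zeta)+G_c(t,z';s,\zeta)\big).\label{F2}
\end{align}
\end{lemma}

\begin{proof}
The Gaussian density $P(t,y)=\cN(S_h\Sigma S_h,y)$ solves the Fokker--Planck equation
$\p_tP+\kappa^\circ_ty_2\p_{y_1}P=\frac12A^\circ_t\p_{y_2}^2P$ for almost every $t$. Put $y=z-\theta_t$,
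so that $\D y=Y_t(z)-Y_t(\theta_t)$. The chain rule along integral curves gives $\D Z=\cA Z-H$ with
\[
 H=h^{-3}\big(f_1\p_{\xi_1}+f_2\p_{\xi_2}+f_3\p_{\xi_2}^2\big)\cN(\Sigma,\xi),
\]
where
\begin{align*}
 f_1&=-h^{-1/2}\big(Y_{1,t}(z)-Y_{1,t}(\theta_t)-\kappa^\circ_ty_2\big),\\
 f_2&=h^{1/2}\big(B_t(z)-Y_{2,t}(z)+Y_{2,t}(\theta_t)\big),\qquad
 f_3=\tfrac12\big(A_t(z)-A^\circ_t\big).
\end{align*}
Regard the $f_i$ as functions of $\xi$, through $z=\theta_t+S_h\xi$. On the unit ball centred at $\xi$,
each of them has $C^\alpha$ norm at most $Ch^{\alpha/2}(1+|\xi|)^2$. For $f_2$ and $f_3$ this follows from
Assumption \ref{det} and $|S_h\xi|\le Ch^{1/2}|\xi|$. The function $f_1$ vanishes at $\xi=0$, is
$\lambda h$-Lipschitz in $\xi_1$, and satisfies
$|\p_{\xi_2}f_1|=|\kappa_t(z)-\kappa_t^\circ|\le Ch^{\alpha/2}|\xi|^\alpha$, which gives the same bound.

Hence the $C^\alpha$ norm of $H$ on that ball is at most $Ch^{\alpha/2-3}e^{-c|\xi|^2}$. This proves
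\eqref{F1}, and also \eqref{F2} when $|z-z'|_h\le1$. When $|z-z'|_h>1$, \eqref{F2} follows from
\eqref{F1}.
\end{proof}

\subsubsection{Summation of the series and upper bounds}

Define
\[
 (F\otimes F')(t,z;s,\zeta)=\int_s^t\!\!\int_{\R^2}F(t,z;r,\eta)F'(r,\eta;s,\zeta)\,d\eta\,dr
\]
and set
\begin{equation}\label{series}
 \Phi=\sum_{n\ge1}H^{\otimes n},\qquad\Gamma=Z+Z\otimes\Phi .
\end{equation}

\begin{lemma}\label{Philem}
The series converges absolutely. Its sum is continuous in $(z,\zeta)$, solves $\Phi=H+H\otimes\Phi$,
and satisfies \eqref{F1} and \eqref{F2}.
\end{lemma}

\begin{proof}
Use \eqref{F1} for each factor, \eqref{conv} for the space integrals, and Dirichlet's formula for the
time integrals. With $\Gamma_E$ denoting Euler's function, we obtain
\[
 |H^{\otimes n}|\le\frac{C^n}{\Gamma_E(n\alpha/2)}\,h^{n\alpha/2-1}G_{c'} ,
\]
where $C$ and $c'$ do not depend on $n$. Summation gives \eqref{F1} for $\Phi$ and the integral
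equation. Continuity follows by dominated convergence, first in the space integrals, then in the time
integrals and the sum.

By \eqref{norms}, $|z-z'|_{t-r}\le(h/(t-r))^{3/2}|z-z'|_h$. So \eqref{F2} for $H$, \eqref{F1} for $\Phi$,
and \eqref{conv} with $n=2$ bound the increment of $H\otimes\Phi$ between $z$ and $z'$ by
\[
 C|z-z'|_h^\beta\big(G_c(t,z;s,\zeta)+G_c(t,z';s,\zeta)\big)
 \int_s^t\Big(\frac h{t-r}\Big)^{3\beta/2}(t-r)^{\alpha/2-1}(r-s)^{\alpha/2-1}dr .
\]
As $3\beta<\alpha$, the integral equals $Ch^{\alpha-1}$. This gives \eqref{F2} for $\Phi$.
\end{proof}

\begin{proposition}\label{upper}
The kernel $\Gamma$ is continuous in $(t,z,\zeta)$, solves \eqref{pde} on $(s,T]$, satisfies
\eqref{delta}, and
\begin{equation}\label{rem}
 |\p_v^j(\Gamma-Z)|\le Ch^{(\alpha-j)/2}G_c,\qquad j=0,1,2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\Phi_r(\eta)=\Phi(r,\eta;s,\zeta)$ and, for $s<r<t$,
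\[
 V_r(t,z)=\int Z(t,z;r,\eta)\Phi_r(\eta)\,d\eta,\qquad R_r(t,z)=\int H(t,z;r,\eta)\Phi_r(\eta)\,d\eta .
\]

\emph{Step 1: the bounds.} Put $k=t-r$. By \eqref{Zb}, \eqref{F1} and \eqref{conv},
\begin{equation}\label{V1}
 |\p_v^jV_r(t,z)|\le Ck^{-j/2}(r-s)^{\alpha/2-1}G_c,\qquad j=0,1,2 .
\end{equation}
For $j=2$ this is not integrable at $r=t$. We improve it to
\begin{equation}\label{V2}
 |\p_{vv}V_r(t,z)|\le Ck^{-1}(k/h)^{\beta/2}(r-s)^{\alpha/2-1}G_c .
\end{equation}
By \eqref{V1} we may assume $k\le h/2\le r-s$. With $\eta_0=\theta_{r,t}z$,
\[
 \p_{vv}V_r(t,z)=\int\p_{vv}Z(t,z;r,\eta)\big(\Phi_r(\eta)-\Phi_r(\eta_0)\big)d\eta
 +\Phi_r(\eta_0)\int\p_{vv}Z(t,z;r,\eta)\,d\eta .
\]
In the first term use \eqref{F2} and the inequality
$|\eta-\eta_0|_{r-s}\le C(k/h)^{1/2}|z-\theta_{t,r}\eta|_k$, which follows from \eqref{norms} and
\eqref{lip}. The power of $|z-\theta_{t,r}\eta|_k$ is absorbed by the Gaussian in \eqref{Zb}. In the
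second term use \eqref{F1}, \eqref{cancel} and $k^{\alpha/2}\le C(k/h)^{\beta/2}$. Altogether
$|\p_{vv}V_r(t,z)|$ is at most
\[
 Ck^{-1}(k/h)^{\beta/2}(r-s)^{\alpha/2-1}
 \Big(\int G_c(t,z;r,\eta)G_c(r,\eta;s,\zeta)\,d\eta+G_c(r,\eta_0;s,\zeta)\Big).
\]
The integral is estimated by \eqref{conv}. For the last term, apply \eqref{key} to the points
$\zeta,\eta_0,z$, for which $d_2=0$. This gives $G_c(r,\eta_0;s,\zeta)\le4G_{c/\Lambda^2}(t,z;s,\zeta)$,
and \eqref{V2} follows.

The bounds \eqref{V1} for $j=0,1$ and \eqref{V2} are integrable in $r$. They are uniformly integrable as
long as $h$ stays away from zero. Also, $\p_v^jV_r$ is continuous in $(t,z,\zeta)$ for $t>r$. Hence
$\Gamma-Z=\int_s^tV_r\,dr$ can be differentiated twice in $v$ under the integral sign, the derivatives
are continuous in $(t,z,\zeta)$, and \eqref{rem} holds. In particular
$\int|\Gamma-Z|\,d\zeta\le Ch^{\alpha/2}$, so \eqref{delta} passes from $Z$ to $\Gamma$.

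\emph{Step 2: the equation.} Let $(z_t)$ be an integral curve and $s<t_0<t$. By Lemma \ref{Hlem},
$\D V_r=\cA V_r-R_r$ on $(r,T]$. Since $\Phi_r$ is bounded and continuous, Lemma \ref{Zlem} gives
$V_r(t',z_{t'})\to\Phi_r(z_r)$ as $t'\downarrow r$. Therefore
\[
 V_r(t,z_t)=1_{\{r<t_0\}}V_r(t_0,z_{t_0})+1_{\{r\ge t_0\}}\Phi_r(z_r)
 +\int_{r\vee t_0}^t(\cA V_r-R_r)(t',z_{t'})\,dt' .
\]
Integrate over $r\in(s,t)$. Fubini's theorem applies by \eqref{V1} and \eqref{V2} for $\cA V_r$, and by
\eqref{F1} and \eqref{conv} for $R_r$. We obtain
\[
 \D(Z\otimes\Phi)=\Phi+\cA(Z\otimes\Phi)-H\otimes\Phi=\cA(Z\otimes\Phi)+H .
\]
Adding $\D Z=\cA Z-H$ gives $\D\Gamma=\cA\Gamma$.
\end{proof}

In view of \eqref{Zb}, only the lower bound in Theorem \ref{detthm} remains to be proved.

\subsubsection{Lower bound by comparison}

\begin{lemma}\label{max}
Let $u$ be continuous on $[t_0,t_1]\times\R^2$ and a supersolution on $(t_0,t_1]$. If
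$u(t_0,\cdot)\ge0$ and $\liminf_{|z|\to\infty}\inf_tu(t,z)\ge0$, then $u\ge0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\epsilon>0$, the function $u+\epsilon(t-t_0)$ attains a negative minimum at a point
$(t_*,z_*)$ with $t_*>t_0$. At this point $\p_vu=0$ and $\p_{vv}u\ge0$. These derivatives are continuous,
$A$ is positive, and $A,B$ are bounded. Hence $\cA u\ge-\epsilon/2$ near $(t_*,z_*)$. So
$u+\epsilon(t-t_0)$ is strictly increasing, just before time $t_*$, along the integral curve through
$(t_*,z_*)$. This contradicts minimality.
\end{proof}

It follows that $\Gamma\ge0$. Indeed, let $\varphi\ge0$ be continuous with compact support. By
Proposition \ref{upper}, $u(t,z)=\int\Gamma(t,z;s,\zeta)\varphi(\zeta)d\zeta$ is a solution on $(s,T]$
and extends continuously to $t=s$ with value $\varphi$. By the Gaussian upper bound it tends to zero as
$|z|\to\infty$, uniformly in $t$. Thus $u\ge0$. Since $\varphi$ is arbitrary and $\Gamma$ is continuous
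in $\zeta$, we get $\Gamma\ge0$.

\begin{lemma}\label{barrier}
There are positive constants $N,c_1,C_1$ with the following property. For every integral curve
$(\theta_r)$ and every $r_0\in[0,T)$ there is a subsolution $w$ on $(r_0,T]$ such that, with
$\rho=r-r_0$,
\[
 \rho^{-N}e^{-C_1|z-\theta_r|_\rho^2}\le w(r,z)\le\rho^{-N}e^{-c_1|z-\theta_r|_\rho^2}.
\]
\end{lemma}

\begin{proof}
Let $y=z-\theta_r$ and $b=\lambda(\frac52+\lambda T)$, and set
\[
 X=\rho^{-3/2}y_1,\qquad U=\rho^{-1/2}y_2-bX,\qquad q=X^2+U^2,\qquad w=\rho^{-N}e^{-Kq}.
\]
As $q$ is comparable to $|y|_\rho^2$, we only have to choose $K,N>0$ so that $\D w\le\cA w$.

We have $\D y=Y_r(z)-Y_r(\theta_r)$. By Assumption \ref{det}, $|\D y_2|\le\lambda|y|$ and
$\D y_1=\kappa'y_2+\kappa''y_1$, for numbers $\kappa'\in[\lambda^{-1},\lambda]$ and
$\kappa''\in[-\lambda,\lambda]$ that depend on the point. Hence
\[
 \rho\,\D X=\big(b\kappa'-\tfrac32+\rho\kappa''\big)X+\kappa'U,\qquad\rho\,|\D U|\le C(|X|+|U|).
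\]
By the choice of $b$, the coefficient of $X$ is at least $1$. So, for some constant $C_0>0$,
\[
 \rho\,\D q\ge2X^2-C|XU|-CU^2\ge-C_0U^2 .
\]
Since $\p_vw=-2K\rho^{-1/2}Uw$ and $\p_{vv}w=(4K^2U^2-2K)\rho^{-1}w$, we find
\begin{align*}
 \frac\rho w(\D w-\cA w)&=-N-K\rho\,\D q-A(2K^2U^2-K)+2KB\rho^{1/2}U\\
 &\le-N+K(\lambda+\lambda^2T)+K\big(C_0+1-2K/\lambda\big)U^2 .
\end{align*}
The right side vanishes for $K=\lambda(C_0+1)/2$ and $N=K(\lambda+\lambda^2T)$.
\end{proof}

We now prove the lower bound. Fix $s<t$ and $\zeta$, and let $\theta_r=\theta_{r,s}\zeta$. By \eqref{Zb}
and \eqref{rem}, $\Gamma(s+k,z;s,\zeta)\ge(c-Ck^{\alpha/2})k^{-2}$ whenever $|z-\theta_{s+k}|_k\le1$. So
there are constants $\delta\in(0,\frac12]$ and $c_0>0$ such that, with $k=\delta h$ and $t_0=s+k$,
\begin{equation}\label{local}
 \Gamma(t_0,z;s,\zeta)\ge c_0h^{-2}\qquad\text{if }|z-\theta_{t_0}|_k\le1 .
\end{equation}
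Given $L\ge1$, take $w$ from Lemma \ref{barrier} with $r_0=t_0-k/L$. Then
\[
 \underline u=c_0h^{-2}\big((k/L)^Nw-e^{-c_1L}\big)
\]
is a subsolution on $[t_0,t]$. At time $t_0$ we have $\rho=k/L$, and \eqref{norms} gives
\[
 (k/L)^Nw(t_0,z)\le\exp\big(-c_1L|z-\theta_{t_0}|_k^2\big).
\]
Thus $\underline u(t_0,\cdot)$ is at most $c_0h^{-2}$ on the set in \eqref{local} and is negative outside
it. Also $\underline u<0$ for large $|z|$, uniformly on $[t_0,t]$. Since $\Gamma\ge0$, Lemma \ref{max}
applies to $\Gamma-\underline u$. At time $t$ we have $h/2\le\rho\le h$, and we conclude that
\[
 \Gamma(t,z;s,\zeta)\ge c_0h^{-2}\Big((\delta/L)^Ne^{-8C_1|\xi|^2}-e^{-c_1L}\Big)
 \qquad\text{for all }z\in\R^2,\ L\ge1 .
\]
Choose $L_0\ge1$ such that $(\delta/L)^N\ge2e^{-c_1L/2}$ for all $L\ge L_0$. For a given $z$, take
$L=L_0+16C_1|\xi|^2/c_1$. The first term in the bracket is then at least $2e^{-c_1L}$, so
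\[
 \Gamma\ge c_0h^{-2}e^{-c_1L}=c_0e^{-c_1L_0}\,G_{16C_1}.
\]
This completes the proof of Theorem \ref{detthm}.\qed

\section{Conclusion: proof of Theorem \ref{main}}\label{s6}

By Lemma \ref{coefs}, the coefficients \eqref{coef} and the field $Y_t=Y_{t,0}$ satisfy Assumption
\ref{det} almost surely, with an integer-valued random variable $\lambda$. Let $\Gamma$ be the kernel
\eqref{series}, built for each $\omega$. Its value at time $t$ is obtained from the coefficients on
$[0,t]$ by Picard iteration, integration and pointwise limits, and $\lambda$ does not enter the formula.
Hence $\Gamma(t,z;s,\zeta)$ is $\mathcal F_t\otimes\mathcal B(\R^4)$-measurable in $(\omega,z,\zeta)$. Set
\[
 \bG(t,z;\tau,\zeta)=\frac{\Gamma(t,z';\tau,\zeta')}{\p_v\gamma_\tau(\zeta')},\qquad
 z'=g_t^{-1}(z),\quad\zeta'=g_\tau^{-1}(\zeta).
\]

The point $\zeta'$ and the denominator are $\mathcal F_\tau$-measurable. So Proposition \ref{transfer}
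gives property i) of Definition \ref{def1}. Since $\det\nabla g_\tau=\p_v\gamma_\tau$, Theorem
\ref{detthm} gives
\[
 \int\bG(t,z;\tau,\zeta)\varphi(\zeta)\,d\zeta
 =\int\Gamma(t,z';\tau,\zeta')\,\varphi(g_\tau(\zeta'))\,d\zeta'\longrightarrow\varphi(z_0)
\]
as $t\downarrow\tau$ and $z\to z_0$, because then $z'\to g_\tau^{-1}(z_0)$. This is property ii).

Put $h=t-\tau$ and $d=|z'-\theta_{t,\tau}\zeta'|_h$. From here on $c,C$ are positive random constants
that do not depend on $t,z,\tau,\zeta$. Theorem \ref{detthm}, formula \eqref{chainrule} and Lemma
\ref{flow} yield
\begin{equation}\label{almost}
 \bG\ge ch^{-2}e^{-Cd^2},\qquad|\p_v^j\bG|\le Ch^{-2-j/2}e^{-cd^2},\quad j=0,1,2 .
\end{equation}

It remains to express $d$ through the vector $y$ of the theorem. From $g_t=g_{t,\tau}\circ g_\tau$ and
\eqref{Yfield} we get $(\nabla g_\tau)Y_t=Y_{t,\tau}\circ g_\tau$. Thus $g_\tau$ maps the integral curves
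of $Y_t$ bijectively onto those of $Y_{t,\tau}$. In particular $\vartheta^{\tau,\zeta}_t$ is well defined
and equals $g_\tau(\theta_{t,\tau}\zeta')$, so that
\[
 y=g_\tau(z')-g_\tau(\theta_{t,\tau}\zeta').
\]
The maps $g_\tau$ and $g_\tau^{-1}$ preserve the first coordinate and are Lipschitz uniformly in $\tau$.
If $f$ is either of them, then by \eqref{norms}
\[
 |f(z_1)-f(z_2)|_h^2\le|z_1-z_2|_h^2+Ch^{-1}|z_1-z_2|^2\le C|z_1-z_2|_h^2 .
\]
Hence $cd\le|y|_h\le Cd$. Finally $Q_h=S_hQ_1S_h$, so $\det Q_h=h^4/12$ and $\langle Q_h^{-1}y,y\rangle$ is
comparable to $|y|_h^2$, with absolute constants. Choosing first $\mu_1$ and then $\mu_2$ large enough, we
obtain \eqref{m1} and \eqref{m2} from \eqref{almost}.\qed

\begin{thebibliography}{99}

\bibitem{AT} F. Abedin and G. Tralli, Harnack inequality for a class of Kolmogorov--Fokker--Planck
equations in non-divergence form, \emph{Arch. Ration. Mech. Anal.} 233 (2019); arXiv:1801.03961.

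\bibitem{BK} I. Bitter and V. Konakov, $L_1$ and $L_\infty$ stability of transition densities of
perturbed diffusions, arXiv:2104.00407.

\bibitem{CMPZ} P.-E. Chaudru de Raynal, S. Menozzi, A. Pesce and X. Zhang, Heat kernel and gradient
estimates for kinetic SDEs with low regularity coefficients, \emph{Bull. Sci. Math.} 183 (2023);
arXiv:2203.11515.

\bibitem{DM} F. Delarue and S. Menozzi, Density estimates for a random noise propagating through a chain
of differential equations, \emph{J. Funct. Anal.} 259 (2010), 1577--1630.

\bibitem{DFP} M. Di Francesco and A. Pascucci, On a class of degenerate parabolic equations of Kolmogorov
type, \emph{Appl. Math. Res. Express} (2005), 77--116.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev
spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Friedman} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall,
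1964.

\bibitem{Herau} F. H\'erau, Short and long time behavior of the Fokker--Planck equation in a confining
potential and applications, \emph{J. Funct. Anal.} 244 (2007), 95--118.

\bibitem{KKS} V. Knopova, A. Kulik and R. L. Schilling, Construction and heat kernel estimates of general
stable-like Markov processes, \emph{Dissertationes Math.} 569 (2021).

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with
measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

\bibitem{Kunita} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge
University Press, 1990.

\bibitem{LPP} G. Lucertini, S. Pagliarani and A. Pascucci, Optimal regularity for degenerate Kolmogorov
equations in non-divergence form with rough-in-time coefficients, \emph{J. Evol. Equ.} 23 (2023).

\bibitem{MP} S. Menozzi and S. Pagliarani, On heat kernel estimates for Brownian SDEs with distributional
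drift, arXiv:2605.18505.

\bibitem{PaPo} S. Pagliarani and S. Polidoro, A Yosida's parametrix approach to Varadhan's estimates for a
degenerate diffusion under the weak H\"ormander condition, arXiv:2105.03992.

\bibitem{PP} A. Pascucci and A. Pesce, On stochastic Langevin and Fokker--Planck equations: the
two-dimensional case, \emph{J. Differential Equations} 310 (2022), 443--483. Our comparisons refer to the
arXiv preprint of October 2019.

\bibitem{PP2} A. Pascucci and A. Pesce, Backward and forward filtering under the weak H\"ormander
condition, arXiv:2006.13325.

\bibitem{RZ} C. Ren and X. Zhang, Heat kernel estimates for kinetic SDEs with drifts being unbounded and in
Kato's class, arXiv:2401.13873.

\end{thebibliography}

\end{document}
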